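\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{^{\top}}
\DeclareMathOperator{\E}{E}
\let\Pr\relax\DeclareMathOperator{\Pr}{P}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\norm}[1]{\lVert#1\rVert}
\allowdisplaybreaks

\title{Quantile instrumental variables in Gaussian and other index designs: nonidentification with kinks, global identification without them}
\author{Claude}
\date{Autonomous unpublished manuscript}

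\begin{document}
\maketitle

\begin{abstract}
This paper asks whether an instrument determines the structural quantile function of a continuous endogenous regressor.
We show that in the linear Gaussian design it does not.
Although the completeness (rank) condition holds, there are Lipschitz perturbations of the true function that are strictly increasing in a scalar error and whose error is exactly independent of the instrument.
The same failure occurs whenever the regressors are endogenous and the instruments act through an index with the dimension of the regressors.
This class includes nonlinear supply and demand systems and exponential families.
In the same class, we prove that completeness does give global identification among continuously differentiable structures, however ill-posed the problem is.
With a monotone first stage a single quantile suffices, and smoothed GMM is consistent under primitive conditions.
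For the Gaussian design, we find the exact slope bounds that separate identification from its failure.
Without smoothness or slope bounds, the identified set of a weighted average derivative is the whole real line.
\end{abstract}

\section{Introduction}

The instrumental variables quantile regression (IVQR) model of \citet{CH05} is a standard tool for studying heterogeneous effects of an endogenous variable.
Its counterpart for the mean has a simple identification theory.
\citet{NP03} show that identification is equivalent to completeness, and that completeness holds in exponential families such as the normal.
For quantiles, the moment equation is nonlinear in the unknown function, and no comparable theory has been available for continuous regressors.
Work on estimation has therefore relied on high-level identification conditions.
This is true of the parametric smoothed GMM theory of \citet[Assumption 3]{CGKL19}, which is our starting point, and of the nonparametric theory of \citet{HL07}, \citet{CP12}, \citet{GS12}, and \citet[Assumption 1]{CPP19}.

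Two kinds of identification results are known.
\citet{CH05,CH13} obtain global identification from a nonlinear completeness condition, which they describe as not primitive.
\citet{CIN07} proposed that the rank condition, meaning injectivity of the linearized equation, gives local identification.
\citet{CCLN14} showed, by an example in a sequence space, that such an argument needs more.
They proved local identification of IVQR among deviations whose Fourier coefficients are small relative to the singular values of the linearized operator.
To our knowledge, it has remained unknown whether the model is identified even when the data come from a linear model with jointly normal errors.

We answer this question for that design and for the class of \emph{index designs} that contains it.
In an index design, the regressors are a function of the structural error and an exogenous latent index of the same dimension as the regressors.
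There are four main results.
\begin{enumerate}
\item In every endogenous index design, identification fails among locally Lipschitz structural functions (Theorem \ref{thm:non}).
It fails in every uniform neighborhood of the truth, for any instrument, and with all quantile restrictions imposed at once.
\item Under the rank condition, identification is global among continuously differentiable structures (Theorem \ref{thm:all}).
With a monotone first stage, one quantile restriction and one derivative are enough (Theorem \ref{thm:one}).
No condition on singular values is needed.
\item In the Gaussian design, we characterize the slope restrictions that restore identification (Theorem \ref{thm:slope}).
Let $\rho$ be the regression coefficient of the first-stage error on the structural error.
Among functions whose slope is within $L$ of the true slope, identification holds if and only if $L\le 3/|\rho|$.
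\item Without such restrictions, the failure also affects averages.
In the Gaussian design, every weighted average derivative with a smooth, compactly supported weight has identified set $\R$ (Theorem \ref{thm:dense}).
\end{enumerate}
Thus smoothness, which is usually imposed to regularize an ill-posed problem, is here an identifying assumption.
The distinction matters for parameter spaces in current use.
The false solutions are not excluded by $L^2$ bounds or by first-order Sobolev bounds; see \citet{CPP19} for the latter setting.
They can also be approximated by piecewise linear functions with bounded slopes, such as the neural networks used by \citet{Feng26}.

Other approaches obtain global identification by modeling the whole system.
\citet{IN09}, \citet{DF15}, and \citet{T15} use triangular models, and \citet{M08} and \citet{BH18} use simultaneous equations with a residual index.
In those papers every competing structure must obey the restrictions on the other equations.
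Our index condition, like completeness, concerns only the true distribution, and competitors need satisfy only the IVQR model.
\citet{Loh19} studies identification from independent instruments when the error is additive.

Some of our ideas have antecedents elsewhere.
\citet{BB06} use measure-preserving transformations of a vector of errors to show nonidentification in simultaneous equations.
Monotonicity in a scalar error is usually thought to rule out such transformations, and we show that under endogeneity it does not.
The nonuniqueness of ancillary statistics goes back to \citet{Basu59}.
The contrast between regular and irregular exact solutions resembles that for similar tests in the Behrens--Fisher problem \citep{Linnik68}, and \citet{Robinson75} gives other unusual exact confidence procedures.
The use of rapid oscillation in Theorem \ref{thm:dense} is in the spirit of convex integration \citep{Gromov86}.

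Section \ref{sec:model} describes the model and gives examples.
Section \ref{sec:main} states the general identification results.
Section \ref{sec:gmm} applies them to smoothed GMM, and Section \ref{sec:gauss} treats the Gaussian design in detail.
Section \ref{sec:end} lists open questions.
Proofs are in the appendix.

A few conventions are used throughout.
We write $\Ind{\cdot}$ for an indicator, $\Leb$ for Lebesgue measure, $\indep$ for independence, and $b_+$ and $b_-$ for positive and negative parts.
The norm $\norm{\cdot}$ is the Euclidean or $\ell^2$ norm.
The abbreviation ``a.e.''\ refers to Lebesgue measure, and $C^k$ means $k$ times continuously differentiable.

\section{Model and identification}\label{sec:model}

Let $Y$ be a scalar outcome, $X$ a regressor vector with values in an open set $\mathcal X\subseteq\R^d$, and $Z$ an instrument vector.
The model is
\begin{equation}\label{eq:model}
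Y=g_0(X,U),\qquad U\mid Z\sim\mathrm{Unif}(0,1).
\end{equation}
A \emph{structure} is a continuous function $g\colon\mathcal X\times(0,1)\to\R$ such that each $g(x,\cdot)$ is an increasing bijection onto $\R$.\footnote{An outcome that ranges over a known open interval can first be transformed.}
It is \emph{smooth} if it is $C^1$ with $\partial_u g>0$.
If $g_0$ is a structure, then for each $\tau\in(0,1)$ the function $q=g_0(\cdot,\tau)$ solves
\begin{equation}\label{eq:cqr}
\Pr\bigl(Y\le q(X)\mid Z\bigr)=\tau\quad\text{a.s.}
\end{equation}

A structure $g$ is \emph{equivalent} to $g_0$ if $g(\cdot,\tau)$ solves \eqref{eq:cqr} for every $\tau$.
This says that the rank $\tilde U$ defined by $Y=g(X,\tilde U)$ is uniform and independent of $Z$.
The potential outcomes $g(x,\tilde U)$ then satisfy all conditions of the model of \citet{CH05}, including rank invariance, and they generate the same data as $g_0$.

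We study distributions for which
\begin{equation}\label{eq:index}
X=H(S,U),\qquad U\indep(S,Z),
\end{equation}
for some $d$-dimensional index $S$.
The index may depend on $Z$ and on any number of unobserved shocks.
The researcher does not observe $S$, does not know $H$, and does not impose \eqref{eq:index}.
Three examples follow.

The first is the Gaussian design
\begin{equation}\label{eq:gauss}
Y=m(X)+\varepsilon,\qquad X=\pi Z+V,
\end{equation}
where $(\varepsilon,V)$ is a centered, nonsingular normal vector independent of $Z$.
Write $V=\rho\varepsilon+\nu$ with $\nu\indep\varepsilon$.
Then $X=S+\rho\varepsilon$ with $S=\pi Z+\nu$, and $U$ is the rank of $\varepsilon$.
The same calculation applies to vector $X$ and $Z$.
Monotone transformations of the variables give the Gaussian copula designs.

The second is a market with demand $Y=g_0(X,U)$ and supply $Y=g_1(X,S)$, where $X$ is the price.
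Here $S$ is a cost index built from observed shifters $Z$ and unobserved shocks, jointly independent of the demand shock.
Solving for a unique equilibrium price gives \eqref{eq:index}.

The third is the analog of the condition of \citet{NP03}.
Suppose \eqref{eq:model} holds and the density of $(Y,X)$ given $Z=z$ is proportional to $f(y,x)\exp\{\mu(z)\tr T(y,x)\}$.
Suppose also that $T$ is $d$-dimensional and that the support of $\mu(Z)$ contains an open set.
Then $S=T(Y,X)$ is complete and sufficient for $z$, while $U$ is ancillary, so $U\indep(S,Z)$ by the theorem of \citet{Basu55}.
If $x\mapsto T(g_0(x,u),x)$ is invertible, then \eqref{eq:index} holds.

In an index design, the moment equation can be studied one value of the index at a time.
For measurable $q$ and fixed $\tau$, let
\begin{equation}\label{eq:fq}
f_q(s)=\Leb\bigl\{u\in(0,1):g_0(H(s,u),u)\le q(H(s,u))\bigr\}-\tau .
\end{equation}

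\begin{lemma}\label{lem:reduce}
Under \eqref{eq:model} and \eqref{eq:index}, $\Pr(Y\le q(X)\mid Z)-\tau=\E[f_q(S)\mid Z]$ a.s.
\end{lemma}

\section{Identification in index designs}\label{sec:main}

\subsection{Assumptions}

Each result below states which of these conditions it needs.

\begin{assumption}\label{a:model}
Equations \eqref{eq:model} and \eqref{eq:index} hold, and $g_0$ is a smooth structure.
\end{assumption}

\begin{assumption}\label{a:H}
The index $S$ takes values in an open set $\mathcal S\subseteq\R^d$ and has a positive density there.
The map $H\colon\mathcal S\times(0,1)\to\mathcal X$ is $C^1$.
For each $u$, $H(\cdot,u)$ is injective and has a nonsingular Jacobian.
\end{assumption}

\begin{assumption}\label{a:complete}
If $f$ is bounded and measurable and $\E[f(S)\mid Z]=0$ a.s., then $f(S)=0$ a.s.
\end{assumption}

\begin{assumption}\label{a:mono}
We have $\mathcal X=\mathcal S=\R^d$ and $H(s,u)=(H_1(s,u),s_2,\dots,s_d)$.
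In each of $s_1$ and $u$ separately, $H_1$ has a positive derivative and maps onto $\R$.
The law $P_s$ of $H_1(s,U)$ is locally Lipschitz in $s_1$ for the total variation distance.
\end{assumption}

By \ref{a:H}, the map $(s,u)\mapsto(H(s,u),u)$ is a $C^1$ diffeomorphism onto an open set $\mathcal O\subseteq\mathcal X\times(0,1)$.
We write its inverse as $(x,u)\mapsto(\bar s(x,u),u)$.
The pair $(X,U)$ lies in $\mathcal O$ and has a positive density there, so $\mathcal O$ is the set on which one can hope to learn $g_0$.

Assumption \ref{a:complete} is the usual rank condition.
Given $U=\tau$, the regressor $X=H(S,\tau)$ is a one-to-one function of $S$, so \ref{a:complete} says that $X$ is boundedly complete for $Z$ given $U=\tau$.
In the scalar design \eqref{eq:gauss}, it holds if $\pi\ne0$ and the support of $Z$ has an accumulation point, because $\E[f(\pi z+\nu)]$ is analytic in $z$.
Other sufficient conditions are given by \citet{NP03} and \citet{DH11}.

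Assumption \ref{a:mono} is used only when a single quantile restriction is available.
In the market example with $d=1$, it says that price rises with both cost and demand.
The coordinates $s_2,\dots,s_d$ allow for exogenous covariates.
The assumption also covers the Gaussian design with any number of endogenous regressors, after a linear change of coordinates that sends the vector $\rho\ne0$ to $(1,0,\dots,0)\tr$.

\subsection{Nonidentification}

\begin{theorem}\label{thm:non}
Let \ref{a:model} and \ref{a:H} hold, and suppose $\partial_uH(s_0,\tau)\ne0$ for some $s_0\in\mathcal S$ and $\tau\in(0,1)$.
There is a constant $L$ such that, for every $\epsilon>0$, some structure $g$ has the following properties.
\begin{enumerate}
\item[(i)] It is equivalent to $g_0$.
\item[(ii)] The difference $g-g_0$ is $L$-Lipschitz and vanishes outside the ball of radius $\epsilon$ around $(H(s_0,\tau),\tau)$.
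In particular, $\sup|g-g_0|\le L\epsilon$.
\item[(iii)] $\Pr\bigl(g(X,\tau)\ne g_0(X,\tau)\bigr)>0$.
\end{enumerate}
\end{theorem}

The theorem places no restriction on the strength of the instrument, and it applies even if $Z=S$.
Any condition that would give identification among all bounded, continuous, or Lipschitz deviations must therefore fail in these designs.
This includes nonlinear completeness imposed over such a class.

The construction is explicit.
For each value of $S$, we fold a short interval of ranks onto itself three times, in the shape of the letter N.
The folded rank is still uniform given $S$, so it is independent of the instrument.
It is not monotone in $U$ at fixed $S$, but the model requires monotonicity only at fixed $X$.
Under endogeneity, changing $U$ at fixed $X$ also changes $S$.
We move the fold with $S$ so that such a change almost preserves an individual's position within the fold.

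\subsection{Global identification}

The next two results show that the corners of the fold cannot be smoothed away.

\begin{theorem}\label{thm:all}
Under \ref{a:model}--\ref{a:complete}, every smooth structure equivalent to $g_0$ equals $g_0$ on $\mathcal O$.
\end{theorem}

\begin{theorem}\label{thm:one}
Let \ref{a:model}--\ref{a:mono} hold, and fix $\tau\in(0,1)$.
If $q\colon\R^d\to\R$ is differentiable and solves \eqref{eq:cqr}, then $q=g_0(\cdot,\tau)$.
\end{theorem}

Neither theorem requires the candidate to be close to the truth, to be bounded, or to have a bounded derivative.
In particular, under \ref{a:model}--\ref{a:mono}, equation \eqref{eq:cqr} globally identifies any correctly specified parametric model in which distinct parameters give distinct differentiable functions.

Theorem \ref{thm:one} has a classical interpretation.
When $d=1$, each solution of \eqref{eq:cqr} corresponds to a function $\sigma$ with $P_s(\sigma(X)\le s)=\tau$ for a.e.\ $s$.
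This is an exact lower confidence bound for $s$ based on one observation $X\sim P_s$.
Exactness forces $\sigma(X)$ to have a locally bounded density, so $\sigma$ has no critical point.
A differentiable bound is then monotone, and the monotone bound is unique.

Together, Theorems \ref{thm:non} and \ref{thm:all} describe exactly what the rank condition delivers in an index design.

\begin{corollary}\label{cor:iff}
Under \ref{a:model}--\ref{a:complete}, $g_0$ is identified on $\mathcal O$ among smooth structures.
It is identified on $\mathcal O$ among locally Lipschitz structures if and only if $\partial_uH\equiv0$, in which case $X$ is exogenous.
\end{corollary}

\section{The smoothed GMM estimator}\label{sec:gmm}

Theorem \ref{thm:one} can replace the high-level identification assumption in a consistency proof.
We illustrate with the smoothed moments of \citet{KS17} and \citet{CGKL19}.

Let $\omega_1,\omega_2,\dots$ be functions with $|\omega_j|\le2^{-j}$.
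Assume that, for bounded $\psi$, the equations $\E[\omega_j(Z)\psi(Z)]=0$ for all $j$ imply $\psi(Z)=0$ a.s.
Following \citet{Bierens82}, one may take scaled sines and cosines with rational frequencies.
Let $\tilde I$ be a bounded measurable function that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$.
Define $\hat M_n(q)\in\ell^2$ by
\begin{equation}
\hat M_{n,j}(q)=\Ind{j\le J_n}\,\frac1n\sum_{i=1}^n\omega_j(Z_i)\Bigl[\tilde I\Bigl(\frac{q(X_i)-Y_i}{h_n}\Bigr)-\tau\Bigr].
\end{equation}
The estimator $\hat q_n$ is any element of a parameter space $\mathcal Q$ that minimizes $\norm{\hat M_n(q)}$ to within $1/n$.

\begin{theorem}\label{thm:gmm}
Let \ref{a:model}--\ref{a:mono} hold, and let $\{(Y_i,X_i,Z_i)\}$ be stationary and ergodic.
Let $\mathcal Q$ be a set of differentiable functions that contains $g_0(\cdot,\tau)$ and is compact under locally uniform convergence.
If $h_n\to0$ and $J_n\to\infty$, then almost surely $\hat q_n\to g_0(\cdot,\tau)$ locally uniformly.
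\end{theorem}

For example, $\mathcal Q$ may bound $q(0)$ and $\nabla q(0)$ and impose any fixed modulus of continuity on $\nabla q$.
In contrast, if the parameter space contains both quantile curves from Theorem \ref{thm:non}, no estimator can be consistent under both structures, because they generate the same data.

\section{Application: the Gaussian design}\label{sec:gauss}

We now determine how much must be assumed in \eqref{eq:gauss}, and how much is lost otherwise.
The proofs use only the following features of that design.

\begin{assumption}\label{a:gauss}
We have $d=1$, $Y=m(X)+\varepsilon$, and $X=S+\rho\varepsilon$, with $m\in C^1$ and $\rho\ne0$.
The index has a positive density on $\R$, and $\varepsilon\indep(S,Z)$.
The error has distribution function $\Phi$ and a positive $C^2$ density $\phi$.
The score $\phi'/\phi$ is strictly decreasing, $\phi'(0)=0$, and $\int|\phi''|<\infty$.
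\end{assumption}

Normal and logistic errors qualify.
With $U=\Phi(\varepsilon)$ and $g_0(x,u)=m(x)+\Phi^{-1}(u)$, Assumptions \ref{a:model} and \ref{a:H} hold.
After dividing $X$ and $S$ by $\rho$, so does \ref{a:mono}.

\subsection{Slope restrictions}

For $A,B\in[0,\infty)$, let $\mathcal Q_\tau(A,B)$ consist of the functions $g_0(\cdot,\tau)+a$, where $a$ is Lipschitz and $-A\le\rho a'\le B$ a.e.

\begin{theorem}\label{thm:slope}
Let \ref{a:complete} and \ref{a:gauss} hold, and fix $\tau\in(0,1)$.
If
\begin{equation}\label{eq:frontier}
A>1\quad\text{and}\quad(A-1)(B-2)>2,
\end{equation}
then there is a structure $g$ equivalent to $g_0$ such that $g(\cdot,\tau)\ne g_0(\cdot,\tau)$ and $g(\cdot,u)\in\mathcal Q_u(A,B)$ for every $u$.
If \eqref{eq:frontier} fails, then $g_0(\cdot,\tau)$ is the only solution of \eqref{eq:cqr} in $\mathcal Q_\tau(A,B)$.
\end{theorem}

Taking $A=B$ gives the threshold $3/|\rho|$ stated in the introduction.
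The frontier does not depend on the quantile, the error density, or the strength of the instrument.

The theorem also determines when a monotonicity restriction helps.
Let $m(x)=\beta x$ with $\beta\ne0$, and consider Lipschitz candidates that are monotone in the same direction as $m$.
This sets $A=\rho\beta$ if $\rho\beta>0$ and $B=-\rho\beta$ if $\rho\beta<0$, with the other bound arbitrarily large.
Hence monotonicity identifies the quantile curve if and only if
\[
-2\le\rho\beta\le1 .
\]
In a linear market with demand slope $\beta<0$, supply slope $\gamma>0$, and independent shocks, $\rho\beta=\beta/(\gamma-\beta)\in(-1,0)$.
There, downward-sloping demand can substitute for differentiability.

Selecting the solution of smallest norm does not resolve the problem.
The set of deviations $a$ that solve \eqref{eq:cqr} does not depend on $m$.
Take a nonzero, compactly supported $a$ from Theorem \ref{thm:non}.
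In the $L^2$ or first-order Sobolev norm, choose $m$ so that $g_0(\cdot,\tau)$ is infinitely differentiable and closer to $-a$ than to zero.
The false solution $g_0(\cdot,\tau)+a$ then has a smaller norm than the true one.

\subsection{Average effects}

The perturbations in Theorem \ref{thm:non} are small, so one might hope that averages of the quantile curve are nearly identified.
The next result shows that the data do not restrict them at all.

\begin{theorem}\label{thm:dense}
Let \ref{a:gauss} hold.
\begin{enumerate}
\item[(i)] For every continuous $\tilde m\colon\R\to\R$, there are locally Lipschitz structures $g_1,g_2,\dots$, each equivalent to $g_0$, such that
\[
\int w(x)\,g_k(x,\tau)\,dx\to\int w(x)\,[\tilde m(x)+\Phi^{-1}(\tau)]\,dx
\]
for every $\tau\in(0,1)$ and every continuous, compactly supported $w$.
\item[(ii)] For every $\tau$ and every such $w\not\equiv0$, the functional $\int w(x)g(x,\tau)\,dx$ takes every real value as $g$ ranges over the locally Lipschitz structures equivalent to $g_0$.
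\end{enumerate}
\end{theorem}

If $\mu\not\equiv0$ is a compactly supported $C^1$ weight, then
\[
\int\mu(x)\,\partial_xg(x,\tau)\,dx=-\int\mu'(x)\,g(x,\tau)\,dx .
\]
By part (ii), this weighted average derivative has identified set $\R$.
By part (i), data generated with slope $1$ are exactly compatible with structures whose local averages approach a line of slope $-1$.

\section{Conclusion}\label{sec:end}

In endogenous index designs, the rank condition identifies the IVQR model globally among smooth structures and never among locally Lipschitz ones.
In the Gaussian design, we located the exact boundary in terms of slopes and showed that, without restrictions of this kind, even the sign of an average effect is unknown.
The choice of parameter space is thus part of the identifying assumptions of a nonparametric quantile analysis.

The index condition is a real restriction, and we make no claim about designs outside it.
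Within it, we do not know whether one quantile restriction suffices when \ref{a:mono} fails.
It would also be useful to compute sharp bounds on average effects when slopes are bounded but \eqref{eq:frontier} holds, and to develop inference for that case.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Since $U$ is uniform and independent of $(S,Z)$, we have $\Pr(Y\le q(X)\mid S,Z)=\tau+f_q(S)$.
Now take the expectation given $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We construct a fold, place it along the index, and then verify that it defines a structure.

\paragraph{The fold.}
Fix $k_1>2$ and $k_2>1$ with
\begin{equation}\label{eq:k}
2/k_1+1/k_2=1,
\end{equation}
for example $(k_1,k_2)=(4,2)$.
For $(l,t)\in\R^2$, let
\[
\zeta(l,t)=-\sgn(t)\min\bigl\{(k_2+1)|t|,\ (k_1-1)(l-|t|)_+\bigr\}.
\]
This function is Lipschitz in each argument with constant $C_0=k_1+k_2$, and it is nonzero exactly when $0<|t|<l$.
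Let $l>0$.
By \eqref{eq:k}, the two terms in the minimum agree at $|t|=l/k_2$.
Hence $t\mapsto t+\zeta(l,t)$ maps each of the intervals
\[
[-l,-l/k_2],\qquad[-l/k_2,l/k_2],\qquad[l/k_2,l]
\]
affinely onto $[-l,l]$, with slopes $k_1$, $-k_2$, and $k_1$.
It is the identity elsewhere.
By \eqref{eq:k} again, it preserves Lebesgue measure.

\paragraph{The new rank.}
Let $x_0=H(s_0,\tau)$ and
\[
w=\partial_u\bar s(x_0,\tau)=-[\partial_sH(s_0,\tau)]^{-1}\partial_uH(s_0,\tau)\ne0 .
\]
Define $v(s)=\tau+w\tr(s-s_0)/\norm{w}^2$ and $t(x,u)=u-v(\bar s(x,u))$.
Then $t$ is $C^1$ on $\mathcal O$, and $\partial_ut(x_0,\tau)=0$.

Fix an open ball $\mathcal N_0$ centered at $(x_0,\tau)$ whose closure lies in $\mathcal O$.
Let $C_1$ be a Lipschitz constant for $\bar s$, $t$, and $g_0$ on $\mathcal N_0$.
Choose any $\theta\in(0,1]$ such that
\[
\bar\theta:=C_0(1+C_1)\theta\le1/2 .
\]
Let $\mathcal N\subseteq\mathcal N_0$ be a concentric open ball, of radius at most $\epsilon$, on which $|\partial_ut|\le\theta$.
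Take $r>0$ so small that the compact set
\[
\{(s,u):\norm{s-s_0}\le r,\ |u-v(s)|\le r\}
\]
lies in $\mathcal S\times(0,1)$ and its image $\mathcal C$ under $(s,u)\mapsto(H(s,u),u)$ lies in $\mathcal N$.
Put
\begin{equation}\label{eq:K}
l(s)=\theta\,(r-\norm{s-s_0}),\qquad K(s,u)=u+\zeta\bigl(l(s),u-v(s)\bigr).
\end{equation}
For each $s$, the map $K(s,\cdot)$ preserves Lebesgue measure on $(0,1)$.
Therefore $\tilde U=K(S,U)$ is uniform given $(S,Z)$.

\paragraph{The new structure.}
Let $h(x,u)=K(\bar s(x,u),u)$ on $\mathcal O$, and let $h(x,u)=u$ elsewhere.
Then $\tilde U=h(X,U)$.
The function $h(x,u)-u$ vanishes outside the compact set $\mathcal C\subset\mathcal N$.
On the convex set $\mathcal N$, it equals $\zeta(l(\bar s(x,u)),t(x,u))$.
It is thus jointly Lipschitz on $\mathcal X\times(0,1)$ with constant $2C_0C_1$, and Lipschitz in $u$ with constant $C_0(C_1\theta+\theta)=\bar\theta$.
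Consequently
\begin{equation}\label{eq:bilip}
1-\bar\theta\le\frac{h(x,u')-h(x,u)}{u'-u}\le1+\bar\theta\qquad(u\ne u').
\end{equation}
Since $h(x,u)=u$ near both endpoints, $h(x,\cdot)$ is an increasing bijection of $(0,1)$.
Let $h^{-1}(x,\cdot)$ be its inverse, and define
\[
g(x,u)=g_0\bigl(x,h^{-1}(x,u)\bigr).
\]
By \eqref{eq:bilip}, $h^{-1}$ is jointly Lipschitz with a constant that depends only on $C_0$ and $C_1$.
So $g$ is a structure, and $Y=g(X,\tilde U)$.
This proves (i).

The bijection $(x,u)\mapsto(x,h^{-1}(x,u))$ fixes every point outside $\mathcal C$, so it maps $\mathcal N$ onto $\mathcal N$.
Hence $g-g_0$ vanishes outside $\mathcal C$ and is Lipschitz with a constant that depends only on $C_0$ and $C_1$.
This proves (ii).

Finally, let $s=s_0+\lambda w$ with $\lambda>0$ small, so that $0<|\tau-v(s)|=\lambda<l(s)$.
At $x=H(s,\tau)$ we have $h(x,\tau)\ne\tau$, and so $g(x,\tau)\ne g_0(x,\tau)$.
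By continuity, this holds on a neighborhood of $x$.
That neighborhood has positive probability because $(x,\tau)\in\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $g$ be smooth and equivalent to $g_0$.
Define $h(x,u)$ by $g(x,h(x,u))=g_0(x,u)$.
By the implicit function theorem, $h$ is $C^1$, and it is strictly increasing in $u$.
Put $K(s,u)=h(H(s,u),u)$.

Apply Lemma \ref{lem:reduce} and \ref{a:complete} to $g(\cdot,\tau)$ for each rational $\tau\in(0,1)$.
For a.e.\ $s$, we obtain $\Leb\{u:K(s,u)\le\tau\}=\tau$ for all such $\tau$.
Thus $K(s,\cdot)$ preserves Lebesgue measure.

Fix such an $s$.
If $\partial_uK(s,u_0)=0$, then an interval of length $2\delta$ around $u_0$ is mapped into an interval of length $o(\delta)$.
This contradicts preservation of measure.
So $K(s,\cdot)$ has no critical point and is strictly monotone.
If it is increasing, then
\[
K(s,u)=\Leb\{u':K(s,u')\le K(s,u)\}=u .
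\]
If it is decreasing, the same identity gives $K(s,u)=1-u$.

It follows that $h(x,u)\in\{u,1-u\}$ a.e.\ on $\mathcal O$.
For each $x$, the equation $h(x,u)=1-u$ has at most one solution, because $h(x,\cdot)$ is increasing.
By Fubini's theorem, $h(x,u)=u$ a.e.\ on $\mathcal O$.
By continuity this holds throughout $\mathcal O$, so $g=g_0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:reduce} and \ref{a:complete}, $f_q=0$ a.e.
First let $d=1$.
Under \ref{a:mono}, $\mathcal O=\R\times(0,1)$, and $\bar s(x,u)$ is strictly increasing in $x$ and strictly decreasing in $u$.
The distribution function $F(\cdot\mid s)$ of $P_s$ is the inverse of $H(s,\cdot)$.
Thus $F(x\mid\bar s(x,u))=u$, and the density of $P_s$ is positive and jointly continuous in $(x,s)$.

Define $u_q(x)$ by $g_0(x,u_q(x))=q(x)$, and let $\sigma(x)=\bar s(x,u_q(x))$.
Both functions are differentiable.
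The events $\{Y\le q(X)\}$, $\{U\le u_q(X)\}$, and $\{\sigma(X)\le S\}$ coincide.
Therefore
\begin{equation}\label{eq:exact}
P_s(\sigma\le s)=\tau
\end{equation}
for all $s$ in a set $\mathcal G$ whose complement is null.

We claim that $\sigma'$ never vanishes.
Suppose $\sigma'(x_0)=0$, and let $s_0=\sigma(x_0)$.
For $s<s'$ in $\mathcal G$ near $s_0$, equation \eqref{eq:exact} and \ref{a:mono} give
\begin{equation}\label{eq:tv}
P_s(s<\sigma\le s')=P_s(\sigma\le s')-P_{s'}(\sigma\le s')\le C(s'-s).
\end{equation}
Let $c>0$ be a lower bound for the density of $P_s$ at $x$, for $(x,s)$ near $(x_0,s_0)$.
Fix $\epsilon>0$ with $4C\epsilon<2c$.
For small $\delta$, we have $|\sigma(x)-s_0|\le\epsilon\delta$ whenever $|x-x_0|\le\delta$.
Choose
\[
s\in\mathcal G\cap(s_0-2\epsilon\delta,s_0-\epsilon\delta),\qquad
s'\in\mathcal G\cap(s_0+\epsilon\delta,s_0+2\epsilon\delta).
\]
Then \eqref{eq:tv} gives $2c\delta\le4C\epsilon\delta$, a contradiction.

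By Rolle's theorem, $\sigma$ is injective and hence strictly monotone.
In particular, $\sigma^{-1}(\mathcal G)$ is dense.
If $\sigma$ is decreasing, then \eqref{eq:exact} at $s=\sigma(x)$ gives
\[
\tau=1-F(x\mid\sigma(x))=1-u_q(x)
\]
on this dense set, and hence everywhere.
But then $\sigma=\bar s(\cdot,1-\tau)$ is increasing, a contradiction.
So $\sigma$ is increasing, and the same reasoning gives $\tau=F(x\mid\sigma(x))=u_q(x)$ for all $x$.
That is, $q=g_0(\cdot,\tau)$.

For $d>1$, Fubini's theorem shows that, for a.e.\ $(s_2,\dots,s_d)$, we have $f_q=0$ for a.e.\ $s_1$.
The scalar argument then gives $q=g_0(\cdot,\tau)$ on a.e.\ line parallel to the first axis.
Continuity extends the equality to $\R^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Given Theorems \ref{thm:non} and \ref{thm:all}, only the case $\partial_uH\equiv0$ remains.
Write $X=H(S)$, and define $u_q$ as in the preceding proof.
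Then $f_q(s)=u_q(H(s))-\tau$.
By Lemma \ref{lem:reduce} and \ref{a:complete}, every solution of \eqref{eq:cqr} satisfies $q(X)=g_0(X,\tau)$ a.s.
An equivalent structure is continuous, so it equals $g_0$ on $\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gmm}]
Let $M(q)\in\ell^2$ have coordinates $\E[\omega_j(Z)(\Ind{Y\le q(X)}-\tau)]$.
By the choice of the $\omega_j$ and Theorem \ref{thm:one}, its only zero in $\mathcal Q$ is $g_0(\cdot,\tau)$.

Fix $q\in\mathcal Q$ and $\epsilon>0$.
Since $(X,U)$ has a density, $\Pr(Y=q(X))=0$.
So there are a compact set $\mathcal K$ and $\delta>0$ such that the event
\[
\mathcal E=\{X\notin\mathcal K\}\cup\{|Y-q(X)|\le2\delta\}
\]
has probability less than $\epsilon$.
Let $\mathcal V$ be the set of $q'\in\mathcal Q$ with $\sup_{\mathcal K}|q'-q|<\delta$.
If $q'\in\mathcal V$ and $h_n\le\delta$, then outside $\mathcal E$ both $\Ind{Y\le q'(X)}$ and $\tilde I((q'(X)-Y)/h_n)$ equal $\Ind{Y\le q(X)}$.
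Hence $\sup_{q'\in\mathcal V}\norm{M(q')-M(q)}\le\epsilon$.
By the ergodic theorem and $|\omega_j|\le2^{-j}$, also
\[
\limsup_{n\to\infty}\,\sup_{q'\in\mathcal V}\norm{\hat M_n(q')-M(q)}\le(1+\sup|\tilde I|)\,\epsilon\quad\text{a.s.}
\]
Finitely many such sets $\mathcal V$ cover $\mathcal Q$.
It follows that $M$ is continuous and that $\sup_{\mathcal Q}\norm{\hat M_n-M}\to0$ a.s.
Thus $M(\hat q_n)\to0$ a.s., and every limit point of $\hat q_n$ is a zero of $M$.
Compactness completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Dividing $X$ and $S$ by $\rho$, we may take $\rho=1$.
Condition \eqref{eq:frontier} is equivalent to
\begin{equation}\label{eq:frontier2}
B>1\quad\text{and}\quad\frac2{1+A}+\frac1{B-1}<1 .
\end{equation}
For $q=g_0(\cdot,\tau)+a$, put $t_0=\Phi^{-1}(\tau)$, $t(x)=t_0+a(x)$, and $\sigma(x)=x-t(x)$.
Then $Y\le q(X)$ if and only if $\sigma(X)\le S$.
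The slope restriction reads $1-B\le\sigma'\le1+A$.

\paragraph{Existence.}
Under \eqref{eq:frontier2}, choose $k_1<1+A$ and $k_2<B-1$ that satisfy \eqref{eq:k}.
Use these in the proof of Theorem \ref{thm:non}, with $\theta$ so small that
\[
k_1\le(1+A)(1-\bar\theta),\qquad k_2\le(B-1)(1-\bar\theta).
\]
The function $R(x,s)=K(s,\Phi(x-s))=h(x,\Phi(x-s))$ is locally Lipschitz and strictly decreasing in $s$.
By \eqref{eq:K} and \eqref{eq:bilip}, almost everywhere,
\[
-k_2\,\phi(x-s)\le\partial_xR\le k_1\,\phi(x-s),\qquad\partial_sR\le-(1-\bar\theta)\,\phi(x-s).
\]
So the derivative of $R$ is a.e.\ nonpositive in the direction $(1,1+A)$ and nonnegative in the direction $(1,1-B)$.
By Fubini's theorem and continuity, $R$ is monotone along every line in each of these directions.

For any $u$, the function $\sigma$ associated with $g(\cdot,u)$ solves $R(x,\sigma(x))=u$.
It follows that
\[
(1-B)\delta\le\sigma(x+\delta)-\sigma(x)\le(1+A)\delta\qquad(\delta>0).
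\]
Thus $g(\cdot,u)\in\mathcal Q_u(A,B)$.

\paragraph{Uniqueness.}
Suppose \eqref{eq:frontier2} fails and $q\in\mathcal Q_\tau(A,B)$ solves \eqref{eq:cqr}.
By Lemma \ref{lem:reduce} and \ref{a:complete}, for a.e.\ $s$,
\begin{equation}\label{eq:exact2}
\int_{\{\sigma\le s\}}\phi(x-s)\,dx=\tau .
\end{equation}
Define $J(s)=\int_{\{\sigma\le s\}}\phi'(x-s)\,dx$.
For $s<s'$ and each $x$,
\begin{multline*}
\Ind{\sigma(x)\le s'}\phi(x-s')-\Ind{\sigma(x)\le s}\phi(x-s)\\
=\Ind{s<\sigma(x)\le s'}\,\phi(t(x))-\int_s^{s'}\Ind{\sigma(x)\le r}\,\phi'(x-r)\,dr .
\end{multline*}
Integrating over $x$, for $s$ and $s'$ that satisfy \eqref{eq:exact2}, gives
\[
\int_{\{s<\sigma\le s'\}}\phi(t(x))\,dx=\int_s^{s'}J(r)\,dr .
\]
So the image of the measure $\phi(t(x))\,dx$ under $\sigma$ has density $J$.
Since $\phi>0$, the preimage under $\sigma$ of every null set is null.
In particular, the level sets of $\sigma$ are null.
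Hence $J$ is continuous, and \eqref{eq:exact2} holds for every $s$.

Let $\ell=\phi'/\phi$.
The half-line $(-\infty,s+t_0]$ also has probability $\tau$ under the density $\phi(\cdot-s)$.
Therefore
\[
\phi(t_0)-J(s)=\int\bigl[\Ind{x\le s+t_0}-\Ind{\sigma(x)\le s}\bigr]\,[\ell(x-s)-\ell(t_0)]\,\phi(x-s)\,dx .
\]
The integrand is nonnegative because $\ell$ is strictly decreasing.
It is positive wherever $x<s+t_0$ and $\sigma(x)>s$.
By continuity of $\sigma$,
\begin{equation}\label{eq:bath}
J(s)\ge\phi(t_0)\quad\Longrightarrow\quad\sigma\le s\ \text{ on }(-\infty,s+t_0].
\end{equation}

Next we use the area formula \citep[Section 3.3]{EG92}.
It states that, for Lipschitz $\sigma\colon\R\to\R$ and measurable $f\ge0$,
\[
\int f|\sigma'|\,dx=\int\sum_{x:\,\sigma(x)=s}f(x)\,ds .
\]
It shows that the set where $\sigma'$ is zero or undefined has a null image.
That set is therefore itself null.
Take $f=\Ind{\sigma\in E}\,\phi(t)/|\sigma'|$ for Borel sets $E$.
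We find that, for a.e.\ $s$, the derivative $\sigma'$ exists and is nonzero at each root of $\sigma(x)=s$, and
\begin{equation}\label{eq:area}
J(s)=\sum_{x:\,\sigma(x)=s}\frac{\phi(x-s)}{|\sigma'(x)|}.
\end{equation}

Fix such an $s$.
Let $\Sigma_+$ and $\Sigma_-$ be the sums of $\phi(x-s)$ over the roots with $\sigma'>0$ and $\sigma'<0$, respectively.
Since $|\sigma'|$ is bounded, \eqref{eq:area} shows that both sums are finite and that the roots have no finite accumulation point.
Thus $\{\sigma\le s\}$ is a locally finite union of intervals.
Their right endpoints are the roots with $\sigma'>0$, and their left endpoints are the roots with $\sigma'<0$.
The definition of $J$ gives $J(s)=\Sigma_+-\Sigma_-$.

If $\Sigma_->0$, then $B>1$, and \eqref{eq:area} gives
\[
J(s)\ge\frac{J(s)+\Sigma_-}{1+A}+\frac{\Sigma_-}{B-1}.
\]
This forces $A>0$.
Because \eqref{eq:frontier2} fails, it also gives
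\[
\frac{A}{1+A}\,J(s)\ge\Bigl(\frac1{1+A}+\frac1{B-1}\Bigr)\Sigma_-\ge\frac{A}{1+A}\,\Sigma_- .
\]
So $\Sigma_-\le J(s)$, and every root with $\sigma'<0$ satisfies $\phi(x-s)\le J(s)$.
By \eqref{eq:area}, the same is true of every root with $0<\sigma'\le1$.
Since $\sigma'=1-a'$ and null sets have null preimages,
\begin{equation}\label{eq:up}
\phi(t(x))\le J(\sigma(x))\quad\text{for a.e.\ $x$ with }a'(x)>0 .
\end{equation}

Now suppose $a\not\equiv0$.
If $a\le0$ everywhere, then $\Pr(Y\le q(X))<\tau$, which is impossible.
So the open set $\{a>0\}$ has a component $(x_0,x_1)$, possibly unbounded.
If $x_0$ is finite, then $a(x_0)=0$, and $a'>0$ on a set of positive measure in every right neighborhood of $x_0$.
Letting $x\downarrow x_0$ in \eqref{eq:up} gives $\phi(t_0)\le J(x_0-t_0)$.
By \eqref{eq:bath}, $\sigma\le x_0-t_0$ on $(-\infty,x_0]$.

Whether or not $x_0$ is finite, pick $x^*\in(x_0,x_1)$ and let $s^*=x^*-t_0$.
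On $(x_0,x^*]$ we have $\sigma(x)<x-t_0\le s^*$.
Together with the previous paragraph, this gives $\sigma<s^*$ on $(-\infty,x^*]$.
By continuity, the inequality extends to $(-\infty,x^*+\delta]$ for some $\delta>0$.
The left side of \eqref{eq:exact2} at $s^*$ is then at least $\Phi(t_0+\delta)>\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Again take $\rho=1$, and let $b=\tilde m-m$.
The new rank will be the conditional rank of $c(X)$ given $S$, for a function $c$ with tall, thin spikes.
Such a rank is automatically independent of the instrument, so the main task is to make it increasing in $Y$.

\paragraph{A preliminary inequality.}
Fix an integer $D\ge1$, and set
\[
\bar b=\max_{|x|\le D}|b(x)|,\qquad
\Gamma=\frac{(1+\bar b)\,\phi(0)}{\min\{\phi(-2D),\phi(2D)\}},\qquad N=4D\Gamma .
\]
Define
\begin{align*}
\alpha_+(x)&=b_+(x)\Ind{|x|\le D}+\Gamma\,\Ind{x<-D},\\
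\alpha_-(x)&=b_-(x)\Ind{|x|\le D}+\Gamma\,\Ind{x>D}.
\end{align*}
Both functions take values in $[0,\Gamma]$.
We claim that, for all $\kappa$ and $s$,
\begin{equation}\label{eq:foot}
\begin{split}
\int_\kappa^{\kappa+N}\alpha_+(x)\,\phi'(x-s)\,dx&\ge-\Gamma\phi(\kappa-s),\\
-\int_{\kappa-N}^{\kappa}\alpha_-(x)\,\phi'(x-s)\,dx&\ge-\Gamma\phi(\kappa-s).
\end{split}
\end{equation}

The first integrand can be negative only for $s<x\le D$.
Consider its integral over an interval $[y,y']$ with $y\ge-D$.
If $s\ge D$, the integral is nonnegative.
If $s\le y$, it is at least $-\bar b\,\phi(y-s)$.
If $y<s<D$, it is at least $-\bar b\,\phi(0)$, and $\phi(y-s)\ge\phi(-2D)$.
In all three cases it is at least $-\Gamma\phi(y-s)$.
This proves the first inequality when $\kappa\ge-D$.

If $\kappa<-D$, let $y=\min\{\kappa+N,-D\}$.
The integral over $[\kappa,y]$ equals $\Gamma\phi(y-s)-\Gamma\phi(\kappa-s)$.
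The remaining integral is either zero or of the type just considered, so it is at least $-\Gamma\phi(y-s)$.
This proves the first inequality in general.
The second follows by changing the signs of $x$, $s$, and $\kappa$ and replacing $\phi$ by $\phi(-\,\cdot)$.

Now let
\[
W_\kappa(x)=\Ind{x\le\kappa}+\frac{\alpha_+(x)}{N}\Ind{\kappa<x\le\kappa+N}-\frac{\alpha_-(x)}{N}\Ind{\kappa-N<x\le\kappa}.
\]
This function takes values in $[0,1]$.
By \eqref{eq:foot} and $N\ge4\Gamma$,
\begin{equation}\label{eq:margin}
\int W_\kappa(x)\,\phi'(x-s)\,dx\ge\tfrac12\,\phi(\kappa-s).
\end{equation}

\paragraph{The spikes.}
Let $0<\delta\le N^{-2}$ with $D/\delta$ an integer, and split $\R$ into cells $I=[j\delta,(j+1)\delta]$.
On each cell, define a continuous, piecewise linear function $e$ as follows.
It rises from $0$ to $N$ and stays there for a length $N^{-1}\int_I\alpha_+$.
It then falls to $-N$ and stays there for a length $N^{-1}\int_I\alpha_-$.
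It then returns to $0$ and stays there for the rest of the cell.
Each of the three ramps has length $\delta^2$.
These pieces fit in the cell because $\delta/2+3\delta^2<\delta$.

Let $c(x)=x-e(x)$.
This function is Lipschitz and piecewise linear, and all its slopes are at least $1$ in absolute value.
Where $e$ equals $N$, $-N$, or $0$, the inequality $c(x)\le\kappa$ means $x\le\kappa+N$, $x\le\kappa-N$, or $x\le\kappa$, respectively.

Put $\Delta=\Ind{c\le\kappa}-W_\kappa$, so that $|\Delta|\le1$.
At most three cells contain one of $\kappa$ and $\kappa\pm N$ in their interior.
On every other cell, $|\int_I\Delta|\le3\delta^2$.
Let $f$ be $\phi$ or $\phi'$.
On each cell, replace $f(\cdot-s)$ by its value of smallest modulus on that cell.
Summing the resulting bounds gives
\begin{equation}\label{eq:cells}
\Bigl|\int\Delta(x)f(x-s)\,dx\Bigr|\le\delta\Bigl(3\int|f|+3\sup|f|+\int|f'|\Bigr)\le C\delta ,
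\end{equation}
where $C$ depends only on $\phi$.
Choose $\delta$ so small that also $C\delta<\frac12\min_{|t|\le N}\phi(t)$.

\paragraph{The structure.}
The distribution function of $c(X)$ given $S=s$ is
\[
G(\kappa,s)=\int_{\{c\le\kappa\}}\phi(x-s)\,dx .
\]
It is locally Lipschitz in $\kappa$, uniformly in $s$, and it satisfies
\begin{equation}\label{eq:sandwich}
\Phi(\kappa-N-s)\le G(\kappa,s)\le\Phi(\kappa+N-s).
\end{equation}
The function $-\partial_sG(\kappa,s)=\int_{\{c\le\kappa\}}\phi'(x-s)\,dx$ is continuous, and we claim that it is positive.
If $|\kappa-s|\le N$, this follows from \eqref{eq:margin} and \eqref{eq:cells}.
If $s>\kappa+N$, then $\{c\le\kappa\}\subseteq(-\infty,s)$, where $\phi'(x-s)>0$.
If $s<\kappa-N$, then $\{c>\kappa\}\subseteq(s,\infty)$, where $\phi'(x-s)<0$, and the claim follows from $\int\phi'=0$.

Since $S=X-Y+m(X)$, define
\[
R(x,y)=G\bigl(c(x),\,x-y+m(x)\bigr).
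\]
For each $x$, this is an increasing bijection from $\R$ onto $(0,1)$.
It is locally Lipschitz, and its $y$-derivative is continuous and positive.
Its inverse $g(x,\cdot)$ therefore defines a locally Lipschitz structure.
By the probability integral transform, $R(X,Y)=G(c(X),S)$ is uniform given $(S,Z)$.
So $g$ is equivalent to $g_0$.

\paragraph{Part (i).}
Let $g_k$ be this structure for $D=k$.
Let $\psi(\kappa,\tau)$ solve $G(\kappa,\psi)=\tau$.
Then
\begin{equation}\label{eq:gform}
g_k(x,\tau)=m(x)+e(x)+\bigl[c(x)-\psi(c(x),\tau)\bigr].
\end{equation}
By \eqref{eq:cells},
\[
\sup_{\kappa,s}|G(\kappa,s)-\Phi(\kappa-s)|\le\Gamma/N+C\delta,
\]
which tends to zero as $k\to\infty$.
For each $\tau$, the bracket in \eqref{eq:gform} therefore tends to $\Phi^{-1}(\tau)$ uniformly in $x$.

On each cell, the integrals of $e$ over the three ramps sum to zero.
For $I\subseteq[-D,D]$, this gives
\[
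\int_Ie=\int_Ib,\qquad\int_I|e|\le\int_I|b|+3N\delta^2 .
\]
Since $N\delta\le1$, the integral of $|e|$ over any fixed bounded interval stays bounded as $k\to\infty$.
Since $\delta\to0$ and $w$ is uniformly continuous with compact support, $\int we\to\int wb$.
This proves (i).

\paragraph{Part (ii).}
Fix a target value, and take $b=\Lambda w$.
Choose $\Lambda>0$ so large that the target lies strictly between the two numbers $\int wg_0(\cdot,\tau)\pm\Lambda\int w^2$.
For $\lambda\in[-1,1]$, repeat the construction with $\lambda b$ in place of $b$, keeping the same $\Gamma$, $N$, and $\delta$.
All the inequalities above remain valid, so we obtain equivalent structures $g_{k,\lambda}$.
For large $k$, the argument for (i) shows that the values of $\int wg_{k,\lambda}(\cdot,\tau)$ at $\lambda=\pm1$ lie on opposite sides of the target.

Fix such a $k$.
The function $c$ varies continuously with $\lambda$ in the uniform norm and has null level sets.
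By dominated convergence, $G$ is jointly continuous in $(\lambda,\kappa,s)$.
Since $G$ is strictly monotone in $s$, the value $g_{k,\lambda}(x,\tau)$ is continuous in $\lambda$.
By \eqref{eq:sandwich} and \eqref{eq:gform}, $|g_{k,\lambda}-g_0|\le2N$.
So $\int wg_{k,\lambda}(\cdot,\tau)$ is continuous in $\lambda$, and it attains the target by the intermediate value theorem.
\end{proof}

\end{document}
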